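# Exact count of cusp points in ultradiscrete dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how the cusp points of a differential equation appear in its ultradiscrete limit, for subtraction-free systems of any dimension with two parameters. Under explicit generic conditions, every cusp point belongs to a vertex of the piecewise linear surface of fixed points. The cusp points of a vertex correspond to the zeros, in an explicit interval, of a cubic built from its four edge vectors. This gives their exact total number, and their positions up to exponentially small errors. A piecewise linear cusp carries one or three cusp points, and a corner of a piecewise linear fold can hide two. We recover the unique cusp of the Ludwig and Lewis models, and we construct a tristable scalar equation whose max-plus limit is only bistable.

## 1 Introduction

Ultradiscretization turns a difference equation without minus signs into a max-plus equation. It arose in soliton theory [1], and tropical discretization [2] has made it available for dissipative differential equations. The resulting piecewise linear systems can often be solved by hand. To use such a solution, one needs to know what it implies for the original equation.

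We consider

$$
\frac{dx_i}{dt}=F_i(x,\alpha)=f_i(x,\alpha)-g_i(x,\alpha),\qquad i=1,\dots,d, \tag{1}
$$

where $x\in\mathbb R_{>0}^d$, $\alpha\in\mathbb R_{>0}^2$, and $f_i,g_i$ are positive and smooth. Its tropical discretization with time step $\tau\in(0,\infty]$ is

$$
x_i\mapsto x_i\,\frac{x_i+\tau f_i(x,\alpha)}{x_i+\tau g_i(x,\alpha)}. \tag{2}
$$

Ohmori and Yamazaki studied one-parameter bifurcations in this setting [3,4]. In ref. [5] they proved that, for $d=1$, eq. (2) inherits a cusp from eq. (1) for every $\tau$. They also found a piecewise linear cusp in the ultradiscrete limits of the Ludwig and Lewis models. This second step was carried out for the two examples only. More recently, Willox [6] constructed an ultradiscrete limit that removes a spurious limit cycle, and noted that the persistence of dynamics in such limits still lacks a mathematical explanation.

In this paper we settle the ultradiscrete step for the cusp, for generic systems in every dimension. Section 2 extends the proposition of ref. [5] to $d\ge2$. Section 3 contains the main result, Theorem 3, which counts and locates all cusp points of eq. (1). Section 4 classifies the vertices of the max-plus surface. Sections 5 and 6 give examples, including two in which the ultradiscrete limit loses cusp points and stable states.

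The local model that we reach is a system of two trinomials, and we owe several ideas to the study of such systems. They have at most five isolated positive solutions [7], five is attained [8,9], and necessary conditions for five are given in ref. [10]. Our parametrization of the fold curve is a case of the Horn–Kapranov uniformization [11]. The bound of three cusps for this curve is a case of a bound of Rojas and Rusek [12], and related chambers that are invisible to patchworking are studied in ref. [13]. The piecewise linear local model is a planar linear complementarity problem, classified in ref. [14]. A parity theorem for cusps in smooth bistable families is given in ref. [15]. To our knowledge, the reduction of a general ultradiscrete limit to this model and the resulting exact count are new.

## 2 Cusp bifurcation condition

Let $\Sigma=\{F=0\}$, and let $\pi$ be its projection to the $\alpha$ plane. An equilibrium is *regular* if $\partial F/\partial x$ is invertible. Where $dF$ has rank $d$, $\Sigma$ is a surface, and we write $\Delta$ for the Jacobian determinant of $\pi$ in local coordinates. Where $\Delta=0$ and $d\Delta\ne0$, the singular points form a regular curve $w(t)$. Following Whitney [16], such a point is

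- a *fold* if $(\pi\circ w)'\neq0$;
- a *cusp* if $(\pi\circ w)'=0$ and $(\pi\circ w)''\ne0$.

Let $\chi$ be a nonvanishing vector field that spans $\ker d\pi$ along the curve. Then a fold is characterized by $\chi\Delta\neq0$, and a cusp is a nondegenerate zero of $(\Delta,\chi\Delta)$. Next to a cusp there is a wedge of parameters with three regular equilibria. For $d=1$, the cusp condition is that of ref. [5]:

$$
F=F_x=F_{xx}=0,\qquad F_{xxx}\ne0,\qquad F_{\alpha_1}F_{x\alpha_2}-F_{\alpha_2}F_{x\alpha_1}\neq0 .
$$

The map (2) can be written as

$$
x\mapsto x+DF,\qquad D=\operatorname{diag}\left(\tau^{-1}+g_i/x_i\right)^{-1}.
$$

Since $D$ is invertible, eqs. (1) and (2) have the same surface $\Sigma$, and the same folds and cusps.

At a cusp, suppose that $0$ is a simple eigenvalue of $J=\partial F/\partial x$. Take right and left null vectors $\varphi,\varphi^*$ with $\varphi^*\varphi=1$, and put

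$$
\rho=\sum_i\varphi_i^*\varphi_i\,g_i/x_i .
$$

The null vectors of $DJ$ are $\varphi$ and $\varphi^*D^{-1}$, and their product is $\tau^{-1}+\rho$. Hence the multiplier $1$ of the map is simple exactly when $\tau^{-1}+\rho\neq0$.

At the cusp, $\varphi^*F_{xx}(\varphi,\varphi)=0$, so we can solve $J\varphi_2=-F_{xx}(\varphi,\varphi)$. Along the curve $x+y\varphi+y^2\varphi_2/2$ we then have $F=\varphi_3y^3+O(y^4)$ for some vector $\varphi_3$. The cubic coefficient of the normal form of eq. (1) is $c_0=\varphi^*\varphi_3$ [17]. Along the same curve, $DF=D\varphi_3y^3+O(y^4)$. Applying the normalized left null vector $\varphi^*D^{-1}/(\tau^{-1}+\rho)$ gives the cubic coefficient $c_\tau$ of the map. We have obtained the following.

**Proposition 1: cusp condition in $d$ dimensions.**
*Eqs. (1) and (2) have the same cusp points for every $\tau\in(0,\infty]$. At a cusp where the zero eigenvalue of $J$ is simple, the multiplier $1$ is simple if and only if $\tau^{-1}+\rho\ne0$, and then*

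$$
c_\tau=\frac{c_0}{\tau^{-1}+\rho}.
$$

A cusp point with a simple critical eigenvalue is a cusp bifurcation when the remaining eigenvalues are hyperbolic. For $d=1$ we have $\rho>0$, which recovers ref. [5]. If some $\varphi_i^*\varphi_i$ is negative, adding a large constant to both $f_i$ and $g_i$ makes $\rho$ negative. The stability in the centre direction is then reversed for $\tau>-1/\rho$.

## 3 Ultradiscretization

### 3.1 The max-plus surface

Assume that $f_i$ and $g_i$ are built from $x$, $\alpha$ and positive constants by finitely many sums, products and real powers. Each constant has the form $\theta e^{\Theta/\varepsilon}$ with $\theta>0$, where $\Theta=0$ is allowed. Put

$$
z=(\log x,\log\alpha),\qquad h_i=\log(f_i/g_i),\qquad s(u)=\log(1+e^u).
$$

Write each sum as $y+y'=y(1+e^u)$, and list the $N$ sums in their order of evaluation. A repeated sum is listed once. Then

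$$
\begin{aligned}
u_j&=\ell_j\big(z,s(u_1),\dots,s(u_{j-1})\big)+B_j/\varepsilon+\beta_j,\qquad j=1,\dots,N,\\
h&=\ell_0\big(z,s(u_1),\dots,s(u_N)\big)+B_0/\varepsilon+\beta_0,
\end{aligned}\tag{3}
$$

with linear maps $\ell_j$ and constants $B_j,\beta_j$. The equilibria are the zeros of $h$.

Write $Z=(X,A)$ for $\varepsilon z$, and $U^+=\max(0,U)$. Define

$$
U_j=\ell_j(Z,U_1^+,\dots,U_{j-1}^+)+B_j,\qquad H=\ell_0(Z,U_1^+,\dots,U_N^+)+B_0 .
$$

Since $0\le s(u)-u^+\le\log2$, induction on $j$ gives

$$
\varepsilon u_j(Z/\varepsilon)-U_j(Z)=O(\varepsilon),\qquad \varepsilon h(Z/\varepsilon)-H(Z)=O(\varepsilon), \tag{4}
$$

uniformly on all of $\mathbb R^{d+2}$. Thus the ultradiscrete limit of eq. (2) with $\tau=\infty$ is

$$
X_{n+1}=X_n+H(X_n,A). \tag{5}
$$

Its fixed points form the set $\Sigma_0=\{H=0\}$.

For $\sigma\in\{0,1\}^N$, let $\Omega_\sigma$ be the set where $U_j\ge0$ if $\sigma_j=1$ and $U_j\le0$ if $\sigma_j=0$. It is a polyhedron. On it, $U_j$ and $H$ agree with the affine functions $U_j^\sigma$ and $H^\sigma$ obtained by replacing each $U_i^+$ with $\sigma_iU_i$. Let $T(Z)=\{j:U_j(Z)=0\}$ be the set of tied sums. We assume the following for every $\sigma$ and every $Z\in\Sigma_0\cap\Omega_\sigma$.

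**(G1)** The differentials of the $d$ components of $H^\sigma$ and of the $U_j^\sigma$, $j\in T(Z)$, are linearly independent.

**(G2)** The matrix $\partial H^\sigma/\partial X$ is invertible.

By (G1), at most two sums are tied at any point of $\Sigma_0$. A point with two ties is a *vertex*. There are finitely many vertices.

### 3.2 The local model at a vertex

Let $Z^*$ be a vertex with $T(Z^*)=\{i,j\}$, $i<j$. Put $z=Z^*/\varepsilon+z'$. For every other sum, replace $s(u_k)$ in eq. (3) by $u_k$ or $0$, according to the sign of $U_k(Z^*)$. The terms in $1/\varepsilon$ cancel. With $u=u_i$ and $v=u_j$, we obtain a system independent of $\varepsilon$:

$$
\begin{aligned}
u&=\lambda_1(z')+\text{const},\\
v&=\lambda_2(z')+\delta s(u)+\text{const},\\
\tilde h&=\lambda_0(z')+s(u)e_1+s(v)e_2+\text{const},
\end{aligned}\tag{6}
$$

where $\delta\in\mathbb R$ and $e_1,e_2\in\mathbb R^d$. The other $|u_k|$ are of order $1/\varepsilon$, so for some $\gamma>0$,

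$$
h(Z^*/\varepsilon+z')=\tilde h(z')+O(e^{-\gamma/\varepsilon}). \tag{7}
$$

This holds on bounded sets of $z'$, together with the derivatives.

The linear map $(\lambda_0,\lambda_1,\lambda_2)$ is invertible, by (G1) for the adjacent cell with $\sigma_i=\sigma_j=0$. Hence $(\tilde h,u,v)$ are global coordinates. Using $u=s(u)-s(-u)$ and the same identity for $v$, we solve $\tilde h=0$ as

$$
z'=\Psi(u,v)=z_0+s(u)\hat a_1+s(-u)\hat a_2+s(v)\hat b_1+s(-v)\hat b_2 . \tag{8}
$$

The vector $z_0$ is linear in the constants $\beta_k$. The same elimination shows that, near $Z^*$, $\Sigma_0$ is given by

$$
Z-Z^*=U_i^+\hat a_1+(-U_i)^+\hat a_2+U_j^+\hat b_1+(-U_j)^+\hat b_2 .
$$

So $\hat a_1,\hat a_2,\hat b_1,\hat b_2$ are the directions of the four edges of $\Sigma_0$ at $Z^*$, normalized by $U_i=\pm1$ or $U_j=\pm1$. We call their parameter components $a_1,a_2,b_1,b_2\in\mathbb R^2$ the *edge vectors*.

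Up to a translation, the projection of the surface (8) to the parameter plane is

$$
\Pi(u,v)=s(u)a_1+s(-u)a_2+s(v)b_1+s(-v)b_2 . \tag{9}
$$

We write $\Pi_0$ for the same map with $s(u)$ replaced by $u^+$.

Let $[y,y']=\det(y,y')$. Each face at $Z^*$ is spanned by one $\hat a_k$ and one $\hat b_l$, so (G2) says that

$$
[a_k,b_l]\neq0\qquad(k,l=1,2). \tag{10}
$$

For a linear form $\xi$ on $\mathbb R^2$, put

$$
P_a=\xi(a_1)\,\xi(a_2)\,\xi(a_1+a_2),\qquad P_b=\xi(b_1)\,\xi(b_2)\,\xi(b_1+b_2).
$$

We attach to the vertex the cubic and the open interval

$$
C(\xi)=[b_1,b_2]^2P_a+[a_1,a_2]^2P_b, \tag{11}
$$

$$
I=\{\xi:\ \xi(a_1),\xi(a_2)>0,\ \ \xi(b_1),\xi(b_2)<0\}, \tag{12}
$$

where $\xi$ is taken up to a positive factor. The interval may be empty. Our last assumption is the following.

**(G3)** At each vertex, $C$ has no multiple zero in the closure of $I$. If $C\equiv0$, every zero counts as multiple.

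Let $m(Z^*)$ be the number of zeros of $C$ in $I$.

Conditions (G1)–(G3) can be checked by finitely many algebraic computations, and they hold for almost all coefficients in eq. (3). Indeed, for a fixed $\sigma$ and a set $T$ of sums, $(H^\sigma,(U_j^\sigma)_{j\in T})$ is a surjective affine function of the constants $B$. If the differentials in $Z$ are dependent, a common zero therefore exists only for $B$ in a hyperplane. The determinant in (G2) is a nonzero polynomial in the coefficients of the $\ell_j$. The discriminant of $C$ is a rational function of them. It is not identically zero, as one sees by adding decoupled variables and unused sums to the Ludwig model of Section 5.

### 3.3 Singular points of the local model

We now find the singular points of $\Pi$, assuming eq. (10) and (G3). With $p=s'(u)$ and $q=s'(v)$, both in $(0,1)$,

$$
\Pi_u=pa_1-(1-p)a_2,\qquad \Pi_v=qb_1-(1-q)b_2,\qquad \Delta=[\Pi_u,\Pi_v].
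$$

**(a) The case $[a_1,a_2][b_1,b_2]=0$.** By symmetry, let $a_2=\lambda a_1$. Then

$$
\Delta=\big(p-\lambda(1-p)\big)\big(q[a_1,b_1]-(1-q)[a_1,b_2]\big),
$$

and $C$ is a constant multiple of $\xi(a_1)^3$. Every zero of $C$ is multiple, so there is none in the closure of $I$.

The first factor of $\Delta$ has a zero exactly when $\lambda>0$. The second has a zero exactly when $b_1,b_2$ lie on the same side of the line through $a_1$. If both occurred, the form that vanishes on $a_1$ and is negative on $b_1,b_2$ would be a zero of $C$ in the closure of $I$. Hence at most one factor has a zero, and this zero is simple. The singular set is therefore empty, or a line $u=\text{const}$ on which $\Pi_v\ne0$, or a line $v=\text{const}$ on which $\Pi_u\neq0$. All singular points are folds.

**(b) The case $[a_1,a_2][b_1,b_2]\ne0$.** Here $\Pi_u$ and $\Pi_v$ never vanish. At a singular point, $\Pi_v=\kappa\Pi_u$ with $\kappa\ne0$, and

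$$
\Delta_u=p(1-p)[a_1+a_2,\Pi_v]=-\kappa\,p(1-p)[a_1,a_2]\neq0 .
$$

A point is singular exactly when some $\xi\ne0$ annihilates both $\Pi_u$ and $\Pi_v$, that is, when

$$
e^u=\frac{\xi(a_2)}{\xi(a_1)},\qquad e^v=\frac{\xi(b_2)}{\xi(b_1)}. \tag{13}
$$

Normalizing $\xi(a_1)>0$, we see that the singular set is parametrized by $I\cup I'$. Here $I'$ consists of the forms that are positive on all four edge vectors.

Take a chart $\xi=\xi_0+t\eta$. Define $\omega\neq0$ by $\xi(y)\eta(y')-\xi(y')\eta(y)=\omega[y,y']$, and define the vector $e(t)$ by $\xi(e)=0$, $\eta(e)=1$. Eq. (13) gives

$$
\frac{du}{dt}=\frac{\omega[a_1,a_2]}{\xi(a_1)\xi(a_2)}\ne0,\qquad
\Pi_u=\frac{\xi(a_2)a_1-\xi(a_1)a_2}{\xi(a_1+a_2)}=-\frac{\omega[a_1,a_2]}{\xi(a_1+a_2)}\,e .
$$

The same formulas hold for $v$ with $b_1,b_2$. Along the singular curve, therefore,

$$
\frac{d\Pi}{dt}=-\omega^2\left(\frac{[a_1,a_2]^2}{P_a}+\frac{[b_1,b_2]^2}{P_b}\right)e=-\omega^2\frac{C(\xi)}{P_aP_b}\,e(t). \tag{14}
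$$

On $I'$ we have $C>0$, so these points are folds. On $I$, a point is a fold if $C\ne0$, and a cusp if $C$ has a simple zero. Cases (a) and (b) together give the following.

**Proposition 2: cusps of the local model.**
*Under eq. (10) and (G3), every singular point of $\Pi$ is a fold or a cusp. The cusps are exactly the points (13) with $\xi\in I$ and $C(\xi)=0$.*

### 3.4 From the local model to the differential equation

We first show that the cusps of the local models persist. By eq. (7), near a cusp of $\Pi$ the set $\{h=0\}$ is a graph over the coordinates $(u,v)$. Its projection differs from a translate of $\Pi$ by $O(e^{-\gamma/\varepsilon})$ in $C^4$. The cusp is a nondegenerate zero of $(\Delta,\chi\Delta)$. By the implicit function theorem, it has a fixed neighbourhood in $z'$ that contains exactly one cusp of eq. (1) for small $\varepsilon$, at distance $O(e^{-\gamma/\varepsilon})$. All other equilibria in this neighbourhood are regular points or folds.

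Next we show that eq. (1) has no further degenerate equilibria anywhere. Let $\varepsilon_n\to0$, and let $z_n$ be an equilibrium for $\varepsilon=\varepsilon_n$. We do not assume that $\varepsilon_nz_n$ is bounded. Passing to a subsequence, we may assume that $\varepsilon_nz_n$ lies in one cell $\Omega_\sigma$, and that each $u_j(z_n)$ has a limit $\bar u_j\in[-\infty,\infty]$. Let $T_0$ be the set of $j$ with finite $\bar u_j$.

By eq. (4), for $j\notin T_0$ we have $\sigma_j=1$ if $\bar u_j=+\infty$ and $\sigma_j=0$ if $\bar u_j=-\infty$. Eq. (4) also gives

$$
H^\sigma(\varepsilon_nz_n)=O(\varepsilon_n),\qquad U_j^\sigma(\varepsilon_nz_n)=O(\varepsilon_n)\quad(j\in T_0). \tag{15}
$$

The image of $\Omega_\sigma$ under the affine map $(H^\sigma,(U_j^\sigma)_{j\in T_0})$ is a polyhedron, and hence closed. By eq. (15) it contains $0$. So there is a point $Z^*\in\Sigma_0\cap\Omega_\sigma$ with $T_0\subset T(Z^*)$. In particular, $|T_0|\le2$.

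The function $y\mapsto s(u_j(z_n)+y)-s(u_j(z_n))$ converges to $\sigma_jy$ if $j\notin T_0$, and to $s(\bar u_j+y)-s(\bar u_j)$ if $j\in T_0$. The convergence is locally uniform with all derivatives. By eq. (3), $h(z_n+\cdot)$ converges in the same sense to a system in which only the sums in $T_0$ remain nonlinear. There are three cases.

1. **$T_0=\emptyset$.** The limit is the linear map $dH^\sigma$. The limiting equilibrium is regular by (G2).

2. **$|T_0|=1$.** The limit has the form of eq. (6), without $v$. By (G1), we can choose a linear form $\lambda_2$ that makes $(\lambda_0,\lambda_1,\lambda_2)$ invertible. Setting $v=\lambda_2$, we obtain eq. (9) with $b_2=-b_1$. Eq. (10) follows from (G2) for the two cells that differ only in the sign of the tied sum, both of which contain $Z^*$. Since $I$ is empty, Proposition 2 shows that the limiting equilibrium is regular or a fold.

3. **$|T_0|=2$.** Then $Z^*$ is a vertex. By (G1) and eq. (15), $z_n-Z^*/\varepsilon_n$ is bounded. By eq. (7), a subsequence converges to a point of the surface (8). By Proposition 2, this point is regular, a fold, or one of the cusps (13).

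Being regular or a fold is an open condition under $C^3$ perturbations of the equation. Thus a sequence of equilibria that are neither regular nor folds must enter one of the neighbourhoods constructed above. This proves our main result.

**Theorem 3: number and position of the cusp points.**
*Assume (G1)–(G3). For all sufficiently small $\varepsilon>0$, the equilibria of eq. (1) in the whole of $\mathbb R_{>0}^d\times\mathbb R_{>0}^2$ form a smooth surface, and each of them is regular, a fold or a cusp. The number of cusp points is exactly*

$$
\sum_{Z^*}m(Z^*),
$$

*where the sum runs over the vertices of $\Sigma_0$. The cusp point belonging to a vertex $Z^*$ and a zero $\xi\in I$ of its cubic is*

$$
(\log x,\log\alpha)=\frac{Z^*}{\varepsilon}+\Psi\!\left(\log\frac{\xi(a_2)}{\xi(a_1)},\ \log\frac{\xi(b_2)}{\xi(b_1)}\right)+O(e^{-\gamma/\varepsilon}),
$$

*with $\Psi$ given by eq. (8). The same holds for eq. (2), for every $\tau\in(0,\infty]$.*

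If $N=2$, no sum is replaced in eq. (6), and the error term is zero.

## 4 Classification of the vertices

We now relate $m$ to the picture that a graph analysis of eq. (5) would show. If $I$ is empty, then $m=0$. Otherwise $a_1,a_2,-b_1,-b_2$ lie in an open half-plane. Write $\prec$ for the counterclockwise order there, and $\preceq$ if equal directions are allowed. After renumbering within the pairs and exchanging the pairs, there are three types:

$$
\begin{aligned}
\text{nested:}\quad& a_1\prec-b_1\preceq-b_2\prec a_2,\\
\text{crossed:}\quad& a_1\prec-b_1\prec a_2\prec-b_2,\\
\text{separated:}\quad& a_1\prec a_2\prec-b_1\prec-b_2 .
\end{aligned}
$$

Equal directions in the separated type are excluded by case (a) of Section 3.3.

**Fixed points of the max-plus equation.** The map $\Pi_0$ sends the four quadrants linearly onto the cones $K_{kl}$ spanned by $a_k$ and $b_l$. The fixed points near the vertex are counted by the cones that contain $A-A^*$.

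- *Nested.* For each $l$, the cones $K_{1l},K_{2l}$ tile the exterior of the cone spanned by $a_1,a_2$. There are two fixed points outside this cone and none inside. This is a fold line with a corner.
- *Crossed.* The cones $K_{22},K_{21},K_{11}$ cover $K_{12}$ twice and the rest of the plane once. There are three fixed points inside $K_{12}$ and one outside. This is the piecewise linear cusp of ref. [5].
- *Separated.* There are four fixed points inside $K_{12}$, two in the rest of $K_{21}$, and none outside. This is a piecewise linear cusp together with a fold line.

**Zeros of the cubic.** If $b_1$ and $b_2$ are parallel, then $m=0$ by case (a). Otherwise, recall that $P_a>0>P_b$ on $I$. The endpoints of $I$ are the forms that vanish on the first or the last of the four vectors. At an endpoint, $C<0$ if the form vanishes on some $a_k$, and $C>0$ if it vanishes on some $b_l$. All zeros in $I$ are simple. Hence $m\in\{0,2\}$ in the nested type, and $m\in\{1,3\}$ in the other two.

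In the crossed and separated types, suppose that

$$
a_1+a_2\preceq-(b_1+b_2). \tag{16}
$$

This is automatic in the separated type. Since $\frac{d}{dt}\big(\xi(y)/\xi(y')\big)=-\omega[y,y']/\xi(y')^2$, the three positive ratios

$$
\frac{\xi(a_1)}{\xi(-b_1)},\qquad\frac{\xi(a_2)}{\xi(-b_2)},\qquad\frac{\xi(a_1+a_2)}{\xi(-b_1-b_2)}
$$

are monotone on $I$ in the same direction, the first two strictly. Their product is $-P_a/P_b$. It equals $[a_1,a_2]^2/[b_1,b_2]^2$ at most once, so $m=1$.

**Equilibria of the local model.** For the nested and crossed types, we show that the largest number of solutions of $\Pi=A$ is $m+2$. The upper bound uses Rolle's theorem twice, in the spirit of ref. [7].

If $b_2=\lambda b_1$, then $\lambda>0$. The component of $\Pi$ transverse to $b_1$ is a strictly monotone function of $u$ alone, so it determines $u$. The function $s(v)+\lambda s(-v)$ is strictly convex and has a minimum. Thus the largest number of solutions is two.

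Otherwise, choose $\eta$ positive on $a_1,-b_1$ and negative on $a_2,-b_2$, and choose $\xi_0\in I$. Then $\eta(\Pi_u)>0>\eta(\Pi_v)$, and both are bounded away from zero. Each level set $L_y=\{\eta(\Pi)=y\}$ is therefore a graph over the whole $u$ axis.

Let $\psi_y(u)$ be the restriction of $\xi_0(\Pi)$ to $L_y$. The solutions of $\Pi=A$ are those of $\psi_y=\xi_0(A)$ with $y=\eta(A)$, and

$$
\psi_y'=\omega\Delta/\eta(\Pi_v).
$$

The difference $\Pi-\Pi_0$ is bounded, and $\Pi_0$ is proper by eq. (10). Hence $|\psi_y|\to\infty$ as $u\to\pm\infty$.

In these two types $I'$ is empty. The singular set is a single curve, parametrized by $\xi=\xi_0+t\eta$ with $t$ in a bounded interval, and $u(t)$ is strictly monotone. Let $Y(t)$ be the value of $\eta(\Pi)$ on this curve. By eq. (14),

$$
Y'=-\omega^2C/(P_aP_b).
$$

Thus $Y'$ has exactly $m$ zeros and changes sign at each. It has a pole at each endpoint, so $|Y|\to\infty$ there. The critical points of $\psi_y$ are the solutions of $Y(t)=y$, and there are at most $m+1$ of them. Hence $\Pi=A$ has at most $m+2$ solutions.

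For $m=0$, this bound is attained next to any fold. For $m\ge1$, take a cusp $t_0$, choosing the middle one if $m=3$, and put $y=Y(t_0)$. Exactly $m-1$ of the two sides of $t_0$ contain one further zero of $Y'$. On each such side, $Y$ turns once and returns to the value $y$ exactly once, at a fold.

At this fold, $L_y$ is tangent to $\ker d\Pi$ and so crosses the singular curve transversally. Thus $\psi_y$ has a nondegenerate extremum there, which is its only critical point on that side. Beyond it, $\psi_y$ is monotone and unbounded. It therefore returns, with nonzero slope, to the value it has at the cusp.

The cusp value consequently has $m-1$ regular preimages besides the cusp. They persist when $A$ moves slightly into the cusp wedge, where three more appear. This gives $m+2$ regular solutions. By eq. (7), these persist in eq. (1) for small $\varepsilon$. The results of this section are summarized as follows.

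**Theorem 4: classification of the vertices.**
*Assume (G1)–(G3). Each vertex is of one of the following types.*

1. *If $I$ is empty, then $m=0$.*
2. *If the vertex is nested, then $m=0$ or $2$. Eq. (5) has at most two fixed points near the vertex.*
3. *If the vertex is crossed, then $m=1$ or $3$, and $m=1$ whenever eq. (16) holds. Eq. (5) has at most three fixed points near the vertex.*
4. *If the vertex is separated, then $m=1$.*

*In cases 2 and 3, the largest number of equilibria of the local model is exactly $m+2$. If $m\geq2$, then for small $\varepsilon$ and an open set of parameters, eq. (1) has at least two more equilibria near the vertex than eq. (5) has there for any parameter value.*

## 5 Application

The Ludwig model [18] is

$$
\frac{dx}{dt}=rx-\left(\frac{rx^2}{k}+\frac{x^2}{1+x^2}\right). \tag{17}
$$

Put $e^u=x^2$ and $e^v=(r/k)(1+x^2)$. The equilibrium equation gives

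$$
\log r=u/2-s(u)+s(v),\qquad \log k=u/2+s(-v).
$$

Hence

$$
a_1=(-\tfrac12,\tfrac12),\quad a_2=(-\tfrac12,-\tfrac12),\quad b_1=(1,0),\quad b_2=(0,1).
$$

The vertex is crossed and satisfies eq. (16), so it carries exactly one cusp. With $\xi=(-t,-1)$, the interval $I$ is $t>1$, and $C=t(t+1)(t-2)/4$. At $t=2$, eq. (13) gives $e^u=3$ and $e^v=1/2$. This is the known point

$$
x=\sqrt3,\qquad (r,k)=\left(\frac{3\sqrt3}{8},\,3\sqrt3\right).
$$

The equilibrium equation $p-qx+x^2/(1+x^2)=0$ of the Lewis model [19] becomes that of eq. (17) under $x\to1/x$, $q=r$, $p=r/k$. Thus it has the same vertex and one cusp.

For an example with three sums, add an immigration term $e^{\Theta/\varepsilon}$ to eq. (17). With $A=(R,K)$,

$$
H=R-X+U_1^+-U_2^++U_3^+,\qquad U_1=2X,\quad U_2=R-K+U_1^+,\quad U_3=\Theta-R-X .
$$

The slope $\partial H^\sigma/\partial X$ vanishes only for $\sigma=(1,0,1)$, where $H^\sigma=\Theta$. For $\Theta\neq0$ this cell misses $\Sigma_0$, and (G1) and (G2) hold in the other cells.

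For $\Theta<0$, the vertices $(X,R,K)$ are $(0,0,0)$ and $(\Theta/2,\Theta/2,\Theta/2)$. For $\Theta>0$, the only vertex is $(0,\Theta,0)$. The first is the Ludwig vertex. At the other two, $\partial\tilde h/\partial\log x<0$ everywhere, so $I$ is empty. By Theorem 3, for small $\varepsilon$ the model has exactly one cusp point if $\Theta<0$, and none if $\Theta>0$.

For $d=2$, consider the toggle switch [20],

$$
\frac{dx_1}{dt}=\frac{\alpha_1}{1+x_2^{\mu}}-x_1,\qquad \frac{dx_2}{dt}=\frac{\alpha_2}{1+x_1^{\nu}}-x_2,
$$

with $\mu,\nu>0$ and $\mu\nu>1$. Taking $e^u=x_1^\nu$ and $e^v=x_2^\mu$, we find

$$
a_1=(1/\nu,1),\quad a_2=(-1/\nu,0),\quad b_1=(1,1/\mu),\quad b_2=(0,-1/\mu).
$$

With $\xi=(-1,t)$, the interval is $1/\nu<t<\mu$, and $C=t\big((\nu+1)t-(\mu+1)\big)/(\mu\nu)^2$. The unique cusp is at $x_1^\nu=(\nu+1)/(\mu\nu-1)$, $x_2^\mu=(\mu+1)/(\mu\nu-1)$.

## 6 Discussion

The values $m=3$ and $m=2$ both occur for scalar rational equations. First consider

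$$
\frac{dx}{dt}=\left(\alpha_1x^2+\frac{\alpha_2}{(1+x^4)^2}\right)^2-x(1+x^4). \tag{18}
$$

Its max-plus equation is

$$
X_{n+1}=2\max\left(A_1+2X_n,\ A_2-8X_n^+\right)-4X_n^+ . \tag{19}
$$

In the wedge $A_1>0$, $A_1+3A_2<0$, eq. (19) has the stable fixed points $2A_2$ and $2A_1$, and the unstable fixed point $-2A_1/3$. Outside the closed wedge it has one fixed point. This is a bistable piecewise linear cusp, as for the Ludwig model.

Put $e^u=x^4$ and $e^v=\alpha_1x^2(1+x^4)^2/\alpha_2$. The equilibria of eq. (18) satisfy

$$
\log\alpha_1=-\tfrac38u+\tfrac12s(u)-s(-v),\qquad \log\alpha_2=\tfrac18u+\tfrac52s(u)-s(v).
$$

Hence

$$
a_1=\tfrac18(1,21),\quad a_2=\tfrac18(3,-1),\quad b_1=(0,-1),\quad b_2=(-1,0).
$$

The vertex is crossed. With $\xi=(t,1)$, the interval is $t>1/3$, and

$$
128\,C=(3t-1)(t+21)(t+5)-128\,t(t+1)=(t-3)(3t^2-42t+35).
$$

The zeros $3$ and $7\pm\frac43\sqrt{21}$ all lie in $I$. Thus eq. (18) has three cusp points. The middle one is at $x=3^{-1/4}$, $\alpha_1=3^{7/8}/2$, $\alpha_2=8\cdot3^{-21/8}$.

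By Theorem 4, there is an open set of parameters with five regular equilibria. The right-hand side of eq. (18) is positive near $x=0$ and negative for large $x$, so three of them are stable. Eq. (18) is therefore tristable, while eq. (19) is at most bistable.

Now replace $1+x^4$ by $(1+x^2)^2$ in eq. (18). This leaves eq. (19) unchanged, but doubles $a_1$ and $a_2$. The cubic becomes a positive multiple of

$$
3t^3-179t^2+33t-105 .
$$

For $0<t\le50$ this is at most $-29t^2+33t-105<0$, and for $t\ge50$ it is increasing. Hence $m=1$. Two equations with the same max-plus limit can thus have different numbers of cusps. The lengths of the edge vectors in eq. (11) record the missing information.

For $m=2$, consider

$$
\frac{dx}{dt}=x^2(1+\alpha_2x^3)-\alpha_1x(1+x)^5. \tag{20}
$$

With $e^u=x$ and $e^v=\alpha_2x^3$, we get

$$
a_1=(-4,-3),\quad a_2=(-1,3),\quad b_1=(1,1),\quad b_2=(0,-1).
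$$

The vertex is nested, so the max-plus equation shows only a fold line with a corner. However, with $\xi=(-1,t)$ the interval is $0<t<1$, and $C=20(9t^2-9t+1)$ has both zeros in it. Eq. (20) therefore has two cusp points and up to four positive equilibria.

This can be checked directly. For $\alpha_2=1$ and $y=x+1/x$, the equilibrium equation is $\alpha_1(y+2)^2=y-1$. For $1/16<\alpha_1<1/12$ it has two roots $y>2$, and hence four roots $x>0$.

Our results concern equilibria. For $d\ge2$, the spectral conditions after Proposition 1 must be checked separately. Points where three or more sums are tied are excluded by (G1), and we make no claim about them. When $N>2$, the upper bound $m+2$ on the number of equilibria has been proved for the local model only, whereas the cusp count in Theorem 3 applies to the full equation.

## 7 Conclusion

For generic subtraction-free systems with two parameters, in any dimension, we have shown that the vertices of the max-plus surface and their edge vectors determine the exact number of cusp points near the ultradiscrete limit. They also determine the positions up to exponentially small errors. A piecewise linear cusp always carries a true cusp point. It carries exactly one under the ordering condition (16), which covers the Ludwig and Lewis models. In general, a vertex can hide one additional pair of cusp points, together with two additional equilibria, and the cubic (11) decides when this happens.
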